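# A short proof of finite-time blowup in the fully parabolic quasilinear Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof, about one page long, of the Cieślak–Stinner finite-time blowup theorem for radial solutions in dimensions $n\ge3$. It needs no a priori estimate for the signal, no heat semigroup estimate and no Gagliardo–Nirenberg inequality. It also gives more: the energy threshold is independent of the initial signal, and the energy–dissipation inequality holds with the exponent $(n-2)/n$, which is optimal for the classical system.

## 1. Introduction

### 1.1 Setting

Let $\Omega=B_R\subset\mathbb R^n$ with $n\ge3$. Let $\phi,\beta\in C^2([0,\infty))$ be positive, and put $\psi(s)=s\beta(s)$. We consider

$$
u_t=\nabla\cdot\big(\phi(u)\nabla u-\psi(u)\nabla v\big),\qquad v_t=\Delta v-v+u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1}
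$$

We call initial data $(u_0,v_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega)$ *admissible* if they are radial and positive in $\bar\Omega$. Fix $s_0>0$ and define the nonnegative functions

$$
G(s)=\int_{s_0}^s\!\int_{s_0}^\sigma\frac{\phi(\tau)}{\psi(\tau)}\,d\tau\,d\sigma,\qquad H(s)=\int_0^s\frac{\sigma\phi(\sigma)}{\psi(\sigma)}\,d\sigma .
$$

The energy and the dissipation are

$$
\mathcal F(u,v)=\int_\Omega\Big(\tfrac12|\nabla v|^2+\tfrac12v^2-uv+G(u)\Big),\qquad \mathcal D(u,v)=\int_\Omega\big(f^2+|g|^2\big),
$$

where

$$
f=\Delta v-v+u,\qquad g=\frac{\phi(u)\nabla u-\psi(u)\nabla v}{\sqrt{\psi(u)}}.
$$

The only facts we quote are those of the standard local theory (see [2, Lemma 2.1] and the references there). Admissible data generate a unique maximal classical solution on an interval $[0,T_{\max})$. It is radial, and it is positive by the maximum principle. It belongs to $C^{2,1}(\bar\Omega\times(0,T_{\max}))$ and is continuous on $[0,T_{\max})$ with values in $C^0(\bar\Omega)\times W^{1,2}(\Omega)$. If $T_{\max}<\infty$, the solution *blows up*: $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T_{\max}$.

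Integrating the first equation, and testing the two equations with $G'(u)-v$ and $v_t$ respectively, gives the usual identities [10, Lemma 2.1]

$$
\int_\Omega u(t)=\int_\Omega u_0,\qquad \frac{d}{dt}\mathcal F(u,v)=-\mathcal D(u,v)\qquad(0<t<T_{\max}). \tag{2}
$$

The hypotheses of Cieślak and Stinner are the following, with constants $a,b,L>0$:

$$
H(s)\le\gamma G(s)+b(s+1)\quad(s>0),\qquad\text{where } 0<\gamma<\tfrac{n-2}{n}, \tag{H}
$$

$$
s^2/\psi(s)\le L\,\big(G(s)+s+1\big)\quad(s>0), \tag{P}
$$

$$
G(s)\le a\,s^{2-\alpha}\quad(s\ge s_0),\qquad\text{where }\alpha>\tfrac2n. \tag{G}
$$

**Theorem A** (Cieślak–Stinner [3, Theorem 1.1]). *Assume (H), (P) and (G), and let $m,A>0$. There are $K(m)>0$ and $T(m,A)>0$ such that, for all admissible data with*

$$
\int_\Omega u_0=m,\qquad \|v_0\|_{W^{1,2}(\Omega)}\le A,\qquad \mathcal F(u_0,v_0)\le-K(m)(1+A^2),
$$

*the solution of (1) blows up at a time $T_{\max}\le T(m,A)$.*

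### 1.2 Previous proofs

The method is due to Winkler [11], who treated the classical system $\phi\equiv1$, $\psi(s)=s$. Cieślak and Stinner extended it to $\psi(s)\ge c_0s$ in [2] and to (P) in [3]. The aim is an inequality $-\mathcal F\le C(1+\mathcal D^\theta)$ with $\theta<1$. These papers obtain it in five stages:

1. Heat semigroup estimates give a pointwise bound $v\le C|x|^{-\kappa}$ for $\kappa>n-2$, with $C$ depending on $v_0$.
2. The Gagliardo–Nirenberg inequality is used to reduce $\int uv$ to $\int|\nabla v|^2$.
3. Outside a small ball, $\nabla v$ is estimated by testing with a fractional power of $v$ and using the pointwise bound.
4. Inside the ball, $\nabla v$ is estimated by a Gronwall argument in the radial variable.
5. The radius is chosen in terms of the dissipation, and the estimates are combined.

The resulting exponent is $\theta=\big(1+\frac{n}{(2n+4)\kappa}\big)^{-1}$, which exceeds $10/13$ when $n=3$.

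Cao and Fuest [1] carry out stage 4 by a direct integration by parts. They also reach some nonlinearities that violate (P), which we do not treat. Their argument still uses the pointwise bound on $v$. Lin and Zhang [4] prove a refined blowup criterion for the classical system, and they rely on the pointwise bound and the inequality of [11] for the finite-time step.

For the classical system in a disk, Mao, Liu and Li [5], building on Mizoguchi and Winkler [6], prove a logarithmic energy–dissipation inequality whose constant depends only on $R$ and the mass. They remark that $\theta=(n-2)/n$ can be expected to be optimal in higher dimensions.

### 1.3 What is new

**Theorem 1.** *Assume (H) and (P). There are $K_0,T_0>0$, depending only on $n,R,\gamma,b,L$, with the following property. If admissible data of mass $m=\int_\Omega u_0$ satisfy $\mathcal F(u_0,v_0)\le-K_0(1+m)^2$, then the solution of (1) blows up at a time*

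$$
T_{\max}\le T_0\left(\frac{(1+m)^2}{|\mathcal F(u_0,v_0)|}\right)^{\frac{2}{n-2}} .
$$

Theorem A follows at once, with

$$
K(m)=K_0(1+m)^2,\qquad T(m,A)=T_0\big(K_0(1+A^2)\big)^{-2/(n-2)}.
$$

Theorem 1 rests on one inequality for arbitrary radial functions.

**Proposition 2.** *Assume (H) and (P). There are $c,\rho_0>0$, depending only on $n,R,\gamma,b,L$, such that all radial $u\in C^1(\bar\Omega)$ and $v\in C^2(\bar\Omega)$ with $u>0$ in $\bar\Omega$ and $\int_\Omega u=m$ satisfy*

$$
-\mathcal F(u,v)\le c\,(1+m)^2\rho^{2-n}+c\,\rho^2\,\mathcal D(u,v)\qquad\text{for all }\rho\in(0,\rho_0]. \tag{3}
$$

The simplification comes from a sign. The proofs in [2, 3, 11] test the signal equation with $v$ on all of $\Omega$. This turns the helpful term $-\frac12\int|\nabla v|^2$ in $-\mathcal F$ into a harmful one, which must then be estimated everywhere. We test only on $B_\rho$, with $v-v(\rho)$. Outside $B_\rho$ the helpful term survives and absorbs the rest of the interaction. Stages 1–3 then become unnecessary.

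The ingredients themselves are known. We use the radial estimate of Strauss and Ni [9, 7] and the Pohozaev identity [8], and we derive both below. The latter was applied to steady states of (1) in [10], and it appears in local form in [1] and [4, Lemma 2.2]. Using the signal energy to cancel part of the interaction has a two-dimensional precedent in [5, 6]. The overall energy strategy is Winkler's.

## 2. Proof of Proposition 2

Constants $C$ depend only on $n,R,\gamma,b,L$. Let $0<\rho\le R/2$ and $B=B_\rho$, and write $\|\cdot\|$ for the norm of $L^2(B)$. Put

$$
h=\Delta v+u=f+v,\qquad X=\|\nabla v\|,\qquad Y=\Big(\int_B\big(G(u)+u+1\big)\Big)^{1/2},\qquad M=m+|\Omega| .
$$

**Step 1: reduction to the small ball.** Let $N=\big(\int_{\Omega\setminus B}(|\nabla v|^2+v^2)\big)^{1/2}$. The minimum of $|v|$ over $[R/2,R]$ is at most $CN$. Hence, by the Cauchy–Schwarz inequality,

$$
\max_{[\rho,R]}|v|\le CN+\Big(\int_\rho^Rv_r^2\,r^{n-1}dr\Big)^{1/2}\Big(\int_\rho^R r^{1-n}dr\Big)^{1/2}\le C\rho^{1-n/2}N .
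$$

Set $w=v-v(\rho)$ on $B$. Then

$$
\int_\Omega uv-\int_Buw=v(\rho)\int_Bu+\int_{\Omega\setminus B}uv\le Cm\rho^{1-n/2}N\le\tfrac12N^2+Cm^2\rho^{2-n}.
$$

Since $w=0$ on $\partial B$, we have $n\|w\|^2=-2\int_Bw\,x\cdot\nabla v$, which gives the Poincaré inequality $\|w\|\le\rho X$. Testing $u=-\Delta v+h$ with $w$ therefore yields

$$
\int_Buw=X^2+\int_Bhw\le X^2+\rho\|h\|X .
$$

Insert the last two displays into

$$
-\mathcal F=\int_\Omega uv-\tfrac12\big(N^2+X^2+\|v\|^2\big)-\int_\Omega G(u).
$$

The term $N^2$ cancels. Since $G\ge0$, we have $\int_\Omega G(u)\ge Y^2-M$, and so

$$
-\mathcal F+\tfrac12\|v\|^2\le\tfrac12X^2-Y^2+\rho\|h\|X+Cm^2\rho^{2-n}+M. \tag{4}
$$

**Step 2: the Pohozaev identity on the small ball.** Radial symmetry and the definitions of $g$ and $H$ give

$$
r^nv_r\,\Delta v=\big(\tfrac12r^nv_r^2\big)_r+\tfrac{n-2}2\,r^{n-1}v_r^2,\qquad u\nabla v=\nabla H(u)-\frac{u}{\sqrt{\psi(u)}}\,g .
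$$

Multiplying $\Delta v+u=h$ by $x\cdot\nabla v$ and integrating over $B$, we thus obtain

$$
\frac{n-2}2X^2+\rho\int_{\partial B}\Big(\tfrac12v_r^2+H(u)\Big)=n\int_BH(u)+\int_Bh\,x\cdot\nabla v+\int_B\frac{u}{\sqrt{\psi(u)}}\,x\cdot g . \tag{5}
$$

The boundary term is nonnegative. By (H) we have $\int_BH(u)\le\gamma Y^2+bM$, and by (P) we have $\|u/\sqrt{\psi(u)}\|\le\sqrt L\,Y$. Since $|x|\le\rho$ in $B$, it follows that

$$
0\le-\frac{n-2}2X^2+n\gamma Y^2+\rho\|h\|X+\sqrt L\,\rho\|g\|Y+nbM. \tag{6}
$$

**Step 3: adding the two inequalities.** Because $n\gamma<n-2$, we can fix $\lambda$ with $\frac1{n-2}<\lambda<\frac1{n\gamma}$. Then

$$
\delta=\min\Big\{\frac{\lambda(n-2)-1}{2},\ 1-\lambda n\gamma\Big\}>0 .
$$

Add $\lambda$ times (6) to (4), and note that $M\le C(1+m)^2\rho^{2-n}$ because $\rho\le R$. By Young's inequality,

$$
\begin{aligned}
-\mathcal F+\tfrac12\|v\|^2&\le-\delta(X^2+Y^2)+C\rho\big(\|h\|X+\|g\|Y\big)+C(1+m)^2\rho^{2-n}\\
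&\le C_1\rho^2\big(\|h\|^2+\|g\|^2\big)+C(1+m)^2\rho^{2-n},
\end{aligned}
$$

where $C_1$ depends only on $n,R,\gamma,b,L$.

Finally, $h=f+v$ gives $\|h\|^2+\|g\|^2\le2\mathcal D+2\|v\|^2$. If $\rho\le\rho_0:=\min\{R/2,(4C_1)^{-1/2}\}$, the term $2C_1\rho^2\|v\|^2$ is absorbed by the left-hand side. This proves (3). ∎

## 3. Proof of Theorem 1

Take $K_0=2c\rho_0^{2-n}$ and let $y(t)=-\mathcal F(u(t),v(t))$. The function $y$ is continuous on $[0,T_{\max})$. By (2), the mass is constant and $y'=\mathcal D\ge0$. Hence $y(t)\ge K_0(1+m)^2$, so that

$$
\rho(t):=\left(\frac{2c(1+m)^2}{y(t)}\right)^{\frac1{n-2}}\in(0,\rho_0].
$$

With this radius, (3) reads $y\le\frac12y+c\rho^2y'$. Therefore

$$
(\rho^2)'=-\frac{2}{n-2}\,\frac{\rho^2y'}{y}\le-\frac1{(n-2)c}\qquad\text{on }(0,T_{\max}).
$$

Since $\rho^2$ stays positive, $T_{\max}\le(n-2)c\,\rho(0)^2$. This is the stated bound, with $T_0=(n-2)c\,(2c)^{2/(n-2)}$. ∎

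The proofs of Theorem 1 and Theorem A are now complete.

## 4. Complements

Nothing in this section is needed for the proofs above.

### 4.1 Data of low energy

Hypothesis (G) serves only to ensure that data of low energy exist. Fix $m>0$. Choose a radial $\eta\in C_c^\infty(B_{1/2})$ with $\int\eta^2=m/2$, and a radial $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Put $Z=\int|\nabla\zeta|^2$ and fix $\sigma\in(0,m/Z)$. For $0<\varepsilon<R$ define

$$
u_\varepsilon=\frac m{2|\Omega|}+\varepsilon^{-n}\eta^2(x/\varepsilon),\qquad v_\varepsilon=1+\sigma\varepsilon^{2-n}\zeta(x/\varepsilon).
$$

These data are admissible and have mass $m$. By (G), $G(s)=o(s^{2-2/n})$ as $s\to\infty$. Hence, as $\varepsilon\to0$,

$$
\int_\Omega G(u_\varepsilon)=o(\varepsilon^{2-n}),\qquad \int_\Omega u_\varepsilon v_\varepsilon\sim\frac{\sigma m}2\,\varepsilon^{2-n},\qquad \|v_\varepsilon\|_{W^{1,2}}^2\sim\sigma^2Z\,\varepsilon^{2-n}.
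$$

Consequently

$$
-\mathcal F(u_\varepsilon,v_\varepsilon)\sim\frac\sigma2(m-\sigma Z)\,\varepsilon^{2-n}\to\infty, \tag{7}
$$

and Theorem 1 applies for all small $\varepsilon$.

The ratio $-\mathcal F(u_\varepsilon,v_\varepsilon)/\|v_\varepsilon\|_{W^{1,2}}^2$ tends to $(m-\sigma Z)/(2\sigma Z)$. For $\sigma$ near $m/Z$, this limit is smaller than any given $K(m)$. So Theorem 1 covers data that Theorem A does not.

### 4.2 The optimal exponent

**Corollary 3.** *Under the assumptions of Proposition 2,*

$$
-\mathcal F(u,v)\le C(1+m)^2\big(1+\mathcal D(u,v)\big)^{\frac{n-2}n}.
$$

*For $\phi\equiv1$, $\psi(s)=s$ and any fixed $m>0$, the exponent cannot be lowered.*

*Proof.* For the inequality, take $\rho=\rho_0(1+\mathcal D)^{-1/n}$ in (3).

The classical system satisfies (H), (P) and (G), since $H(s)=s^2/\psi(s)=s$ and $G(s)\sim s\ln s$. For the pairs of Section 4.1, $f$ is $O(\varepsilon^{-n})$ in $B_\varepsilon$ and $O(1)$ elsewhere, so $\int_\Omega f^2=O(\varepsilon^{-n})$. Moreover, $u_\varepsilon=m/(2|\Omega|)$ near every point where $\nabla v_\varepsilon\ne0$. Thus

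$$
\int_\Omega|g|^2=\int_\Omega\frac{|\nabla u_\varepsilon|^2}{u_\varepsilon}+\frac m{2|\Omega|}\int_\Omega|\nabla v_\varepsilon|^2\le4\varepsilon^{-2}\int|\nabla\eta|^2+O(\varepsilon^{2-n}).
$$

Hence $\mathcal D(u_\varepsilon,v_\varepsilon)=O(\varepsilon^{-n})$, and (7) excludes every smaller exponent. ∎

For the inequality between $-\mathcal F$ and $\mathcal D$, this confirms the exponent expected in [5].

### 4.3 A by-product in dimension two

Besides Theorem A, the paper [3] contains a global existence theorem and a two-dimensional critical mass theorem, which we do not reprove. The unboundedness part of the latter rests on the following statement. The appendix of [3] proves it by a Brezis–Merle concentration analysis. Identity (5), which also holds for $n=2$, gives it directly.

**Proposition 4.** *Let $n=2$ and $k>0$, and let*

$$
\phi(s)=(1+s)^{-k}+ks(1+s)^{-k-1},\qquad \psi(s)=s(1+s)^{-k}.
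$$

*If $m>m_*:=8\pi(1+k)$, then $\mathcal F$ is bounded below on the positive radial classical steady states of mass $m$, that is, on the pairs with $f=0$, $g=0$, $\partial_\nu v=0$ and $\int_\Omega u=m$.*

*Proof.* Here constants depend only on $m,k,R,s_0$. Put $U(r)=\int_{B_r}u$ and $V(r)=\int_{B_r}v$. Then $2\pi rv_r=V-U$ and $V(R)=m$. Hence $|rv_r|\le m/(2\pi)$ and $v(r)\le C(1+\ln(R/r))$. We can therefore fix $\rho\in(0,R)$, independent of the steady state, such that $8V(\rho)\le m-m_*$.

We have $H'(s)=1+ks/(1+s)$, so $H(s)\le(1+k)s$. Identity (5) with $h=v$ and $g=0$, multiplied by $4\pi$, gives $(U-V)^2\le m_*U+2mV$ at $r=\rho$. Consequently

$$
U(\rho)^2\le m_*m+4mV(\rho)\le\tfrac12m(m+m_*)<m^2 .
$$

So $\Omega\setminus B_\rho$ carries mass at least $1/C$, and it contains a point where $u\ge1/C$ and $v\le C$. Since $g=0$, the function $G'(u)-v$ is a constant $d$. Evaluating it at that point gives $d\ge-C$, because $G'$ is increasing.

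Finally, $G(s)=sG'(s)-H(s)+H(s_0)$. Therefore

$$
\mathcal F(u,v)\ge\int_\Omega\big(G(u)-uv\big)\ge dm-(1+k)m\ge-C. \qquad ∎
$$

## References

[1] X. Cao, M. Fuest, *Finite-time blow-up in fully parabolic quasilinear Keller–Segel systems with supercritical exponents*, arXiv:2409.19388.

[2] T. Cieślak, C. Stinner, *Finite-time blowup and global-in-time unbounded solutions to a parabolic-parabolic quasilinear Keller–Segel system in higher dimensions*, J. Differential Equations 252 (2012), 5832–5851; arXiv:1112.6202.

[3] T. Cieślak, C. Stinner, *New critical exponents in a fully parabolic quasilinear Keller–Segel system and applications to volume filling models*, J. Differential Equations 258 (2015), 2080–2113; arXiv:1403.7129.

[4] K. Lin, W. Zhang, *Finite-time blow-up criterion for the fully parabolic Keller–Segel system in higher dimension*, arXiv:2612.01090.

[5] X. Mao, M. Liu, Y. Li, *Logarithmic energy–dissipation estimates for radial chemotaxis systems in critical dimensions*, arXiv:2611.37285.

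[6] N. Mizoguchi, M. Winkler, *Blow-up in the two-dimensional parabolic Keller–Segel system*, preprint (2014); cited here as described in [5].

[7] W.-M. Ni, *A nonlinear Dirichlet problem on the unit ball and its applications*, Indiana Univ. Math. J. 31 (1982), 801–807.

[8] S. I. Pohozaev, *Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$*, Soviet Math. Dokl. 6 (1965), 1408–1411.

[9] W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.

[10] M. Winkler, *Does a 'volume-filling effect' always prevent chemotactic collapse?*, Math. Methods Appl. Sci. 33 (2010), 12–24.

[11] M. Winkler, *Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller–Segel system*, J. Math. Pures Appl. 100 (2013), 748–767; arXiv:1112.4156.
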